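\documentclass[a4paper,twocolumn,unpublished]{quantumarticle}
\pdfoutput=1
\usepackage{amsmath,amssymb,bm,physics,hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\mS}{\mathcal S}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\bp}{{\bm p}}
\newcommand{\HeT}{${}^3\mathrm{He}^\ast$}
\newcommand{\HeF}{${}^4\mathrm{He}^\ast$}

\begin{document}

\title{Proposal for a Bell Test of Mass Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a Bell test in which the entangled property of two atoms is their mass, and which never converts one species into the other.
Pairs from two independent \HeT--\HeF{} collisions are interfered using species-selective Bragg pulses.
Because each pair is a composite fermion, the double emission that would spoil the test is suppressed, and four-atom coincidences reach the quantum limit $2\sqrt2$ for weak scattering and narrow momentum bins.
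With one feed-forward step, two copies of any mass-entangled pair state violate the inequality, however weak its coherence.
For deterministic sources we find the exact maximal violation for any number of pairs, and a test without post-selection that works above $78.1\%$ detection efficiency.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Entangled particles can be correlated more strongly than any local hidden variable theory allows \cite{epr,bell}, and the Clauser-Horne-Shimony-Holt (CHSH) inequality $\mS\le2$ puts this to experimental test \cite{chsh}.
Violations have been seen with photons \cite{aspect,rarity} and with internal states of matter \cite{rowe,hensen}, including those of ions of different species \cite{ballance,tan}.

Tests with atomic motion are more recent.
Lewis-Swan and Kheruntsyan \cite{lewisswan} proposed one based on colliding condensates.
Athreya \textit{et al.} observed Bell correlations between the momenta of \HeF{} atoms \cite{athreya1}, and have since measured $\mS=2.52\pm0.17$ \cite{athreya2}.
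Yan \textit{et al.} \cite{yan} proposed a version with one \HeT{} and one \HeF{} atom.
They noted that such a collision also produces \emph{mass entanglement}, a superposition of the two ways of assigning the species to two directions.
They judged this practically impossible to verify, because the species cannot be mixed.
Their test therefore keeps a fixed mass on each side.

The obstacle is a superselection rule.
Bose and Home \cite{bosehome} discussed its effect on entanglement between different species, and Karczewski and Kurzy\'nski \cite{karczewski} studied the reference states that lift it in principle.
For a single species, one copy of a state can act as the reference for another \cite{wiseman}, as in the interferometer of Yurke and Stoler \cite{yurke}.
Heaney \textit{et al.} \cite{heaney} and Dasenbrook \textit{et al.} \cite{dasenbrook} used this to obtain $\mS=1+\sqrt2$ for delocalised bosons and electrons.
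Brod and Galv\~ao \cite{brod} proved this value optimal for two photons in passive optics, and approached $2\sqrt2$ by running many interferometers in parallel.
We know of no scheme that tests the mass entanglement produced by a collision.

In this paper we give such a scheme, building on the two-copy idea.
We derive its correlation function for arbitrary independent sources, and show that the Fermi statistics of \HeT{} give spontaneous scattering halos full visibility.
The ideal violation that Ref.~\cite{yan} predicts for momentum is then available for mass itself.
We go on to show that every mass-entangled pair state can violate the inequality, to find the optimal violation for $N$ pairs, and to derive detection thresholds.
All results are analytic.

\section{Mass Entanglement in One and Two Pairs}\label{sec:mass}

Let $\A$ denote \HeT{} and $\B$ denote \HeF, and let $L$ and $R$ be the two sides of the experiment.
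The state to be tested is
\begin{align}
\ket{\psi}=\tfrac{1}{\sqrt2}\big(\ket{\A,L}\ket{\B,R}+\ket{\B,L}\ket{\A,R}\big).
\label{eq:psi}
\end{align}
We call the first arrangement $\I$ and the second $\II$.
A general state of one $\A$ and one $\B$ on opposite sides has the block form
\begin{align}
\rho=\begin{pmatrix}\rho_\I & C\\ C^\dagger & \rho_\II\end{pmatrix},
\label{eq:rho}
\end{align}
where the blocks act on the motional states of the pair.

We call $\rho$ mass entangled if $C\neq0$.
Such a state is entangled in the usual sense.
A product vector in its support must have a definite species on each side, or else it would contain an $\A\A$ or $\B\B$ component.
Every separable $\rho$ therefore has $C=0$.
We quantify the coherence by
\begin{align}
\mu=\frac{\Tr CC^\dagger}{W_\I W_\II},\qquad W_{\I,\II}=\Tr\rho_{\I,\II}.
\label{eq:mu}
\end{align}
Positivity of $\rho$ gives $|C_{\alpha\beta}|^2\le(\rho_\I)_{\alpha\alpha}(\rho_\II)_{\beta\beta}$, so $0\le\mu\le1$.
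Equation~\eqref{eq:psi} has $\mu=1$.

Local measurements on one pair cannot reveal $C$.
All observables on the left commute with the parity of the number of fermions there, and applying this parity operator changes $C$ to $-C$.
The statistics are thus the same as for $C=0$.
This remains true if the two sides share any reference state that commutes with its own left fermion parity, such as two phase-locked \HeF{} condensates.
A similar obstruction is known for a single delocalised fermion \cite{aharonov}.

A second pair removes the obstruction.
Label the two sources, and the modes they feed, by $\up$ and $\dn$.
The product of their states contains the terms
\begin{align}
\ket{0}=\ket{\I}_\up\ket{\II}_\dn,\qquad
\ket{1}=\ket{\II}_\up\ket{\I}_\dn .
\label{eq:01}
\end{align}
Each of the four modes holds a different mass in $\ket0$ than in $\ket1$.
Yet in both terms each side holds one $\A$ and one $\B$.
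Moving every atom between $\up$ and $\dn$ turns one term into the other, and Bragg pulses can do this locally.

\section{Proposed Experimental Setup}\label{sec:setup}

\paragraph*{Entangled state generation.}
Each source is a \HeT--\HeF{} mixture released from a trap.
The $\B$ atoms receive a momentum $p_k$ along $z$ and collide with the $\A$ atoms at rest.
The two sources are identical, separately prepared, and displaced by $d$ along $y$.
Unlike the two halos of Ref.~\cite{yan}, they draw on different atoms.
Neither initial state has coherence between different total numbers of $\A$ or of $\B$ atoms.

Taking $m_\A/m_\B=3/4$, we select the outgoing momenta
\begin{align}
\bp_{L,R}=p_k\big(\mp\sqrt{5/28},\,0,\,1/2\big).
\label{eq:modes}
\end{align}
They sum to $p_k\hat z$ and have $|\bp_L|^2=|\bp_R|^2=3p_k^2/7$, so both arrangements conserve momentum and energy.
We assume that these modes start empty.
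We also assume that the momentum spread of the clouds along $x$ is too small for one collision to put both atoms in the selected modes of the same side.

Let $\hat\psi_\A$ and $\hat\psi_\B$ be the interaction-picture annihilation fields of the unscattered clouds.
Let $\hat f^\dagger_\bp$ and $\hat b^\dagger_\bp$ create scattered $\A$ and $\B$ atoms in plane waves normalised in a volume $\Omega$.
For a contact interaction of strength $g$, the first-order scattering operator is
\begin{align}
\hat G&=\sum_{\bp,\bp'}\hat f^\dagger_{\bp}\hat b^\dagger_{\bp'}\,
\hat c\Big(\bp+\bp',\frac{p^2}{2m_\A}+\frac{p'^2}{2m_\B}\Big),
\label{eq:G}\\
\hat c(\bm P,\mathcal E)&=\frac{g}{i\hbar\Omega}\int\! dt\,d^3r\;
e^{i(\mathcal Et-\bm P\cdot\bm r)/\hbar}\,\hat\psi_\B\hat\psi_\A .
\label{eq:c}
\end{align}
Each term of $\hat G$ is even in fermion operators, creates only scattered atoms and annihilates only unscattered ones.
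Terms at different times therefore commute, and the leading amplitude for $n$ scattered pairs is given by $\hat G^n/n!$.

The operator $\hat c$ describes what a collision removes from the clouds.
It depends only on the total momentum and energy of the pair, and for the modes \eqref{eq:modes} these are the same in both arrangements.
The part of $\hat G$ that fills these modes is thus
\begin{align}
\big(\hat f_L^\dagger\hat b_R^\dagger+\hat f_R^\dagger\hat b_L^\dagger\big)\,\hat c ,
\label{eq:factor}
\end{align}
with a single operator $\hat c$.
This has two consequences.

First, the pair emerges in the pure state \eqref{eq:psi}.
The collision leaves a hole in the Fermi gas, but the hole holds no record of the arrangement.

Second, the amplitude for one source to emit both a pair $\I$ and a pair $\II$ is proportional to $\hat c^2$.
The products $\hat\psi_\B\hat\psi_\A$ at any two space-time points anticommute, so
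\begin{align}
\hat c^{\,2}=0 .
\label{eq:pauli}
\end{align}
This double emission would fill four \emph{different} single-atom modes, so it is not excluded by the Pauli blocking of final states used in Ref.~\cite{yan}.
It is excluded because the colliding pair is a composite fermion, which cannot be removed twice from the same state.
Neither consequence depends on the initial state of the clouds, beyond the assumptions above.

\paragraph*{Independent Bragg pulses.}
Once the selected atoms have left the clouds, $\pi$ pulses give those from source $\dn$ a momentum $\hbar K$ along $y$, towards source $\up$.
Let $\hat U(t)$ be the free evolution of an atom of mass $m$, and let $\hat D(a)=e^{-i\hat p_ya/\hbar}$.
Since $e^{-iK\hat y}\hat p_ye^{iK\hat y}=\hat p_y+\hbar K$,
\begin{align}
&\hat U(t)\,e^{iK\hat y}\hat D(-d)\notag\\
&\quad=e^{-i\hbar K^2t/2m}\,e^{iK\hat y}\,
\hat D\Big(\frac{\hbar Kt}{m}-d\Big)\hat U(t).
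\label{eq:overlap}
\end{align}
At $t=md/\hbar K$ the displacement vanishes.
Any state from source $\dn$ then equals its counterpart from source $\up$, apart from a momentum shift $\hbar K$ and a constant phase.
We mix each species at its own overlap time.
The wavepackets of $\A$ and $\B$ never have to match each other.

Each atom now has a path, $\up$ or $\dn$, and a motional label giving its momentum within the detection bin.
We treat the mixing pulses as ideal two-mode couplers that leave the label unchanged, and neglect interactions between scattered atoms.
A pulse of area $\theta$ and phase $\varphi$, followed by detection of the exit port, measures
\begin{align}
\cos\theta\,\hat Z+\sin\theta\,\hat X(\varphi),
\label{eq:pulse}
\end{align}
where $\hat Z=\dyad{\up}-\dyad{\dn}$ and $\hat X(\varphi)=e^{i\varphi}\dyad{\up}{\dn}+\mathrm{h.c.}$
The isotopes are addressed separately through their different transition frequencies \cite{yan}, and each side has its own beams.

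\paragraph*{The Bell test.}
A coincidence is a run with exactly one detected atom in each of the four slots $\A L$, $\B L$, $\A R$ and $\B R$.
The pulses conserve the number of atoms in each slot, so the coincidence probability $w$ does not depend on the settings.
Side $s\in\{L,R\}$ applies a $\pi/2$ pulse to each species and multiplies the two outcomes.
It thereby measures
\begin{align}
\hat\Pi_s=\hat X_{\A s}(\varphi_{\A s})\,\hat X_{\B s}(\varphi_{\B s}),
\end{align}
and its setting is $\varphi_s=\varphi_{\A s}-\varphi_{\B s}$.
In each run the left side also adds one uniformly random offset to both of its phases, which leaves $\varphi_L$ unchanged.

We first compute $E=\langle\hat\Pi_L\hat\Pi_R\rangle$ over coincidences without using the collision model.
Loss that is equal at the two ports commutes with the pulses, so we absorb it into the source states $\rho_\up$ and $\rho_\dn$.
These may contain any number of paired or unpaired atoms.
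Let $W^j_T$ be the probability that source $j$ puts one atom in each slot of a set $T$ and none in the complement $\bar T$.
Then
\begin{align}
w=\sum_T W^\up_T\,W^\dn_{\bar T}.
\label{eq:w}
\end{align}

The operator $\hat\Pi_L\hat\Pi_R$ flips all four paths, so it probes the coherence of each source between $T$ and $\bar T$.
By number conservation, this coherence vanishes unless $T$ contains one $\A$ and one $\B$.
The case $T=\{\A L,\B L\}$ and its complement carry the phase $\pm(\varphi_{\A L}+\varphi_{\B L})$, and the random offset removes them.
Only $T=\I$ and $T=\II$ remain, which are the states \eqref{eq:01}.

Let $C_j$ be the block of $\rho_j$ between $\I$ and $\II$, and let $\alpha$ and $\beta$ be the motional labels of pairs $\I$ and $\II$.
Tracing over the labels gives the path coherence
\begin{align}
\rho_{01}=-\sum_{\alpha,\beta}(C_\up)_{\alpha\beta}(C_\dn)^*_{\alpha\beta}
=-\Tr C_\up C_\dn^\dagger ,
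\end{align}
where the sign comes from reordering the two fermions.
Since $\mel{0}{\hat\Pi_L\hat\Pi_R}{1}=e^{i(\varphi_L-\varphi_R)}$, we find
\begin{align}
E&=V\cos(\varphi_L-\varphi_R+\chi),\notag\\
V&=\frac{2\,|\Tr C_\up C_\dn^\dagger|}{w}.
\label{eq:E}
\end{align}
We absorb the constant $\chi$ into $\varphi_R$.
If either source has $C=0$, the fringe disappears, whatever momentum entanglement is present within each arrangement.
A fringe therefore certifies mass entanglement in the detected pairs of \emph{each} source.

The settings $\varphi_L=0,\frac\pi2$ and $\varphi_R=\frac\pi4,-\frac\pi4$, numbered $0$ and $1$, give
\begin{align}
\mS=E_{00}+E_{01}+E_{10}-E_{11}=2\sqrt2\,V .
\label{eq:S}
\end{align}

We now insert the collision source.
By Eqn.~\eqref{eq:overlap}, $C_\dn$ equals $C_\up=C$ up to a phase.
A coincidence needs at least two collisions, and with exactly two, both must deliver a complete pair $\I$ or $\II$.
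To leading order in the scattering, Eqn.~\eqref{eq:w} is therefore $w=2W_\I W_\II+2W_4$, where $W_4$ is the probability that one source fills all four slots.
Hence
\begin{align}
V=\frac{\mu}{1+W_4/(W_\I W_\II)} .
\label{eq:V}
\end{align}
For the modes \eqref{eq:modes}, Eqn.~\eqref{eq:factor} gives $\mu=1$ and Eqn.~\eqref{eq:pauli} gives $W_4=0$.
We obtain our main result,
\begin{align}
V=1,\qquad \mS=2\sqrt2 .
\label{eq:main}
\end{align}

The statistics of the pair are essential here.
If both species were condensed bosons, $\hat c$ would act as a number and $W_4$ would equal $W_\I W_\II$.
The same sequence would then give $V=1/2$ and no violation.
Fermi statistics play a similar role in two-electron interferometers fed by independent reservoirs \cite{samuelsson}.

\section{Analytic Predictions}\label{sec:predictions}

\paragraph{Finite momentum resolution.}
In a bin of finite width, the operator \eqref{eq:c} varies with the label of the pair.
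Writing it as $\hat c_\alpha$ for arrangement $\I$ and $\hat c_\beta$ for $\II$, we have at leading order
\begin{align}
W_\I&=\sum_\alpha\langle\hat c_\alpha^\dagger\hat c_\alpha\rangle,\qquad
C_{\alpha\beta}=\langle\hat c_\beta^\dagger\hat c_\alpha\rangle,\notag\\
W_4&=\sum_{\alpha,\beta}\langle\hat c_\alpha^\dagger\hat c_\beta^\dagger\hat c_\beta\hat c_\alpha\rangle ,
\end{align}
and $W_\II$ is the corresponding sum over $\beta$.
Take $\B$ to be a condensate, described by a classical field, and $\A$ to be an ideal Fermi gas in a grand-canonical state.
Each $\hat c$ is then linear in $\hat\psi_\A$, and Wick's theorem gives $W_4=W_\I W_\II-\Tr CC^\dagger$.
Equation~\eqref{eq:V} becomes
\begin{align}
V=\frac{\mu}{2-\mu}.
\label{eq:Vmu}
\end{align}
Temperature, cloud shape and bin size enter only through $\mu$, which the fringe measures directly.
The test succeeds when $\mu>2(\sqrt2-1)\simeq0.83$.
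For a collision of finite size and duration, $\hat c(\bm P,\mathcal E)$ is continuous, so $\mu\to1$ as the bins shrink.

\paragraph{Weak mass entanglement.}
One feed-forward step removes the threshold on $\mu$.
The step is an instance of the sequential measurements of Walgate \textit{et al.} \cite{walgate}.
Suppose that the sources emit only complete pairs, which holds for the halos at leading order.
The atoms $\A L$ and $\B R$ then come from the same source, so $\langle\hat Z_{\A L}\hat Z_{\B R}\rangle=1$.

The left side measures $\hat a_0=\hat Z_{\A L}$ or $\hat a_1=\hat\Pi_L$.
The right side first applies a $\pi/2$ pulse to $\A$ and detects it, with outcome $\sigma=\pm1$.
For setting $n\in\{0,1\}$ it then applies a pulse of area $\vartheta$ to $\B$, adding $\pi$ to the phase if $(-1)^n\sigma=-1$.
It reports the exit port of $\B$.
By Eqn.~\eqref{eq:pulse}, this measures
\begin{align}
\hat o_n=\cos\vartheta\,\hat Z_{\B R}+(-1)^n\sin\vartheta\,\hat\Pi_R .
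\end{align}
With $\varphi_L=\varphi_R$ we have
\begin{align}
\mS&=\langle\hat a_0(\hat o_0+\hat o_1)\rangle+\langle\hat a_1(\hat o_0-\hat o_1)\rangle\notag\\
&=2\cos\vartheta+2V\sin\vartheta .
\end{align}
Choosing $\tan\vartheta=V$, as in the two-qubit problem \cite{horodecki}, gives
\begin{align}
\mS=2\sqrt{1+V^2}.
\label{eq:ff}
\end{align}
Two copies of the state \eqref{eq:rho} have $w=2W_\I W_\II$ and $V=\mu$.
They violate the inequality in this test \emph{if and only if} $C\ne0$, whether the state is pure or mixed.
Equation~\eqref{eq:ff} also extends the halo test to two condensed bosonic species, with $\mS=\sqrt5$.

\paragraph{Keeping every run.}
The halo test relies on coincidences and hence on fair sampling.
This assumption can be dropped if each source delivers exactly one pair.
An example is a head-on collision of two atoms with zero total momentum in a waveguide.
For a contact coupling $g_{\rm 1D}$ and relative speed $v$, the transmission and reflection amplitudes are $1/(1+i\gamma)$ and $-i\gamma/(1+i\gamma)$, where $\gamma=g_{\rm 1D}/\hbar v$.
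For narrow momentum distributions, and up to a phase, the outgoing state is
\begin{align}
\ket{\psi_x}=\sqrt{x}\ket{\I}+\sqrt{1-x}\ket{\II},
\end{align}
with $x$ set by $\gamma$.

With one pair per source and ideal detectors, the left side finds one atom of each species exactly when the right side does.
Let each side output $+1$ in all other runs.
The CHSH value over all runs is then
\begin{align}
\mS_{\rm all}=2(1-w)+w\,\mS ,
\label{eq:all}
\end{align}
so every violation survives.
For $x=\frac12$ and fixed pulses this is $1+\sqrt2$, the value familiar from single-species schemes \cite{popescu,heaney,dasenbrook}.

With $N$ sources, the ladder of Brod and Galv\~ao \cite{brod} applies directly.
The sources are grouped in twos, and both sides report the first group that gives a coincidence.
Bragg pulses and counting then achieve
\begin{align}
\mS_{\rm all}=2\sqrt2-(2\sqrt2-2)\,2^{-\lfloor N/2\rfloor}.
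\label{eq:ladder}
\end{align}

\paragraph{The largest possible violation.}
We now find the best value that \emph{any} species-conserving local measurements can obtain from $\ket{\psi_x}^{\otimes N}$, with no other shared quantum resource.
Local ancillas that obey the same rule can be absorbed into the observables.

All observables commute with the number $k$ of $\A$ atoms on the left, which both sides can determine.
Each value of $k$ can therefore be optimised separately.
There are $d_k=\binom Nk$ arrangements with this $k$, each of probability $x^k(1-x)^{N-k}$, and the left arrangement fixes the right one.
The state in sector $k$ is thus maximally entangled in dimension $d_k$.
Fermionic signs can be absorbed into the local bases.

For such a state $\langle\hat a\otimes\hat o\rangle=\Tr(\hat a\,\hat o^{\mathsf T})/d_k$.
Maximising over right observables with $\|\hat o_n\|\le1$ gives
\begin{align}
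d_k\,\mS^{(k)}=\|\hat a_0+\hat a_1\|_1+\|\hat a_0-\hat a_1\|_1 .
\label{eq:norms}
\end{align}
This is convex in each left observable, so we may take $\hat a_0^2=\hat a_1^2=1$.
By Jordan's lemma, two such Hermitian operators split into common irreducible blocks of dimension one or two.
A one-dimensional block contributes $2$ to Eqn.~\eqref{eq:norms}.
In a two-dimensional block $\hat a_n=\bm u_n\cdot\hat{\bm\sigma}$ for unit vectors $\bm u_n$, and the contribution is
\begin{align}
2|\bm u_0+\bm u_1|+2|\bm u_0-\bm u_1|\le4\sqrt2 ,
\end{align}
with equality for orthogonal vectors.
The maximum of Eqn.~\eqref{eq:norms} is therefore $2\sqrt2\,d_k$ for even $d_k$.
For odd $d_k$ one block must be one-dimensional, and the maximum is smaller by $2\sqrt2-2$.
Summing over sectors,
\begin{align}
\mS_N^{\max}&=2\sqrt2-(2\sqrt2-2)F_N,\label{eq:opt}\\
F_N&=\sum_{k:\,d_k\ \rm odd}x^k(1-x)^{N-k}.
\end{align}

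Write $N=\sum_{j\in J}2^j$ in binary.
By Lucas' theorem, $\binom Nk$ is odd exactly when $k$ is the sum of a subset of these powers of two.
Hence
\begin{align}
F_N=\prod_{j\in J}\Big[x^{2^j}+(1-x)^{2^j}\Big].
\label{eq:FN}
\end{align}
The use of two-dimensional blocks is due to Gisin and Peres \cite{gisinperes}.
Liang and Doherty \cite{liang} applied it to many copies to obtain lower bounds for unrestricted measurements.
Under species conservation the optimum is determined exactly.

For $x=\frac12$ we have $F_N=2^{|J|-N}$.
One pair gives no violation, as expected.
For two or three pairs the maximum is $1+\sqrt2$, so no species-conserving apparatus can improve on the Bragg sequence.
For $N\ge4$ the optimum exceeds Eqn.~\eqref{eq:ladder}, giving $2.725$ against $2.621$ at $N=4$, and its gap to $2\sqrt2$ closes at twice the exponential rate.
We do not know whether Bragg pulses and counting can attain it for $N\ge4$.

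\paragraph{Detection efficiency.}
Let atoms be detected independently with probabilities $\eta_\A$ and $\eta_\B$, and write $h=\eta_\A\eta_\B$.
Take two pairs with $x=\frac12$, and let a side output $+1$ unless it detects one atom of each species.
Since $\langle\hat\Pi_s\rangle=0$,
\begin{align}
\mS_{\rm all}=1+\sqrt2\,h^2+(1-h)^2 .
\end{align}
This exceeds $2$ when $h>2(\sqrt2-1)$, the Garg-Mermin value \cite{garg}.
For equal efficiencies it requires $\eta>91.0\%$.

Unbalanced collisions lower the threshold, following the ideas of Eberhard \cite{eberhard} and Hardy \cite{hardy}.
Prepare $\ket{\psi_x}_\up\ket{\psi_y}_\dn$, so that $\ket0$ and $\ket1$ have probabilities $x(1-y)$ and $y(1-x)$.
Each side either fires, with outcome $+1$, or does not, with outcome $-1$.

Setting $0$ is a direct measurement of mass, with no mixing pulse.
The left side fires if it detects $\A$ in mode $\up$, and the right side fires if it detects $\B$ in mode $\up$.
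In setting $1$, both species receive a pulse of area $\theta$.
A side then fires if it detects both atoms in the ports that they occupy in $\ket0$.

When both sides use setting $1$, we choose the phases so that $\ket0$ and $\ket1$ interfere destructively.
The amplitude for both to fire is proportional to
\begin{align}
\sqrt{x(1-y)}\cos^4\tfrac\theta2-\sqrt{y(1-x)}\sin^4\tfrac\theta2 .
\end{align}
It vanishes when $r=\tan^2\frac\theta2$ satisfies $r^4=x(1-y)/[y(1-x)]$.
With $\kappa=(1-y)/(1+r)^2$, the firing probabilities are then
\begin{align}
P^L_0&=\eta_\A x, & P^R_0&=\eta_\B x,\notag\\
P_{00}&=hx, & P_{11}&=0,\notag\\
P_{01}&=\eta_\A h\kappa x, & P_{10}&=\eta_\B h\kappa x .
\end{align}
In the last line only $\ket0$ contributes, and both pulsed atoms keep their ports with probability $\cos^4\frac\theta2=(1+r)^{-2}$.
Using $E_{mn}=4P_{mn}-2P^L_m-2P^R_n+1$, we obtain
\begin{align}
\mS_{\rm all}=2+4x\big[h-(\eta_\A+\eta_\B)(1-h\kappa)\big].
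\end{align}
Taking $x=y^2$ and $y\to0$ sends $\kappa\to1$.
A violation is therefore possible whenever
\begin{align}
\eta_\A\eta_\B\,(1+\eta_\A+\eta_\B)>\eta_\A+\eta_\B .
\end{align}
For equal efficiencies this reads
\begin{align}
\eta>\frac{\sqrt{17}-1}{4}\simeq0.781 .
\label{eq:eta}
\end{align}
Applying Eberhard's threshold of $2/3$ to the two-atom efficiency $\eta^2$ would require $\eta>0.816$.
Our test does better because the mass measurement needs only one detection.
The violation near threshold is very small, and we do not claim that Eqn.~\eqref{eq:eta} is optimal.

\paragraph{Experimental limitations.}
The scheme needs two separate sources and four-atom coincidences, so its count rate will be well below that of a two-atom test.
Narrow bins reduce it further.
Equations~\eqref{eq:main} and \eqref{eq:Vmu} hold to leading order in the scattering.
Runs with three or more contributing collisions add a background, which Eqn.~\eqref{eq:E} includes but which we have not evaluated for a particular apparatus.
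We have also assumed ideal pulses, so Eqn.~\eqref{eq:main} should be compared with the ideal value in Ref.~\cite{yan}, and not with its simulated value of $2.46$.
Closing the locality loophole would additionally require spacelike separation of the two sides.

\section{Conclusion and Outlook}\label{sec:conclusion}

Mass entanglement can be put to a Bell test without any operation that mixes species.
Two independent collisions and species-selective Bragg pulses give a fringe that vanishes unless each source is mass entangled.
For \HeT{} and \HeF, the fermionic character of the colliding pair brings this fringe to full visibility.
The argument uses only a contact interaction, Fermi statistics and outgoing momenta of equal magnitude, so it carries over to other Bose-Fermi mixtures.
Feed-forward extends the test to bosonic mixtures and to arbitrarily weak coherence.

The two interfering terms place different masses in the same four modes, so gravity acts directly on the entangled variable.
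Holding the two left modes for a time $\tau$ at heights differing by $\ell$ shifts the fringe by
\begin{align}
|\Delta\chi|=\frac{(m_\B-m_\A)\,g_\oplus\,\ell\,\tau}{\hbar},
\end{align}
where $g_\oplus$ is the gravitational acceleration.
This is $1.5$\,rad for $\ell=10\,\mu$m and $\tau=1$\,ms, so the weight difference of the isotopes could itself set the measurement basis.
In addition, any collapse or dephasing mechanism that multiplies $C$ by $e^{-\Gamma\tau}$, independently for each pair, multiplies $V$ by $e^{-2\Gamma\tau}$.
The visibility would therefore bound such mechanisms for a superposition of two mass arrangements.

\end{document}
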